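\documentclass[pre,amsmath,amsfonts]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\zX}{\mathbf{z}_{\mathsf{X}}}

\begin{document}

\title{Topology of Escape Beyond the Minimal Set: A Start Rule for Every Epistrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The escape-time plot of a planar map with a homoclinic tangle contains sequences of escape segments, called epistrophes, that converge on earlier segments. Mitchell, Handley, Knudson, and Delos proved that within a topologically forced minimal set, and after a transient, each epistrophe starts $\Delta=D+1$ iterates after its parent segment, where $D$ is the minimum delay time. We treat the complete plot, including the segments outside the minimal set. We (1) prove an optimal ``Gap Rule'': between points that escape at iterates $a<b$ there is a segment at every iterate $N\ge\max\{a+\Delta,b+1\}$; (2) deduce a start rule for every segment, with no transient, in which an epistrophe can be late only if its parent faces a segment of equal escape time or an end of the line; (3) bound the proportion of late epistrophes explicitly in terms of topological entropy; (4) show that the later gaps of an epistrophe meet only those pieces of the escape zones that its earlier gaps meet.
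\end{abstract}

\maketitle

A continuous function on an interval that takes two values takes every value in between. The number of steps that a chaotic trajectory needs to leave a region of the plane is a highly discontinuous function of the initial point, yet it obeys a law of a similar kind. If two points on a curve escape at different times, then every sufficiently late escape time occurs somewhere between them. A single integer attached to the map says how late is sufficient. In this paper we prove this law and use it to find when the repeated sequences in an escape-time plot begin. It applies equally to the parts of the plot that symbolic dynamics predicts and to the parts that it misses.

\section{Introduction}

We consider a map of the plane with a saddle point whose stable and unstable manifolds cross and enclose a region, called the complex. Along a line of initial conditions we record the number of iterates that each point needs to leave the complex. The resulting escape-time plot is constant on intervals called escape segments, and these are arranged in a fractal pattern.

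Mitchell \emph{et al.}\ described this pattern in two papers. The first \cite{I} shows that each transverse endpoint of a segment is the limit of an \emph{epistrophe}, a geometrically converging sequence with one segment at each sufficiently late iterate. The second \cite{II} uses homotopy theory to construct a minimal set of segments that must be present. Its main theorem includes the Epistrophe Start Rule: after a transient that depends on the line, each segment of the minimal set spawns an epistrophe on either side $\Delta=D+1$ iterates later. Here $D$ is the least number of iterates that a captured trajectory spends in the complex.

The actual plot also contains segments outside the minimal set, called \emph{strophes}, which appear to dominate at long times \cite{I}. Reference~\cite{II} leaves open when the epistrophes converging on a strophe begin. It notes only that, in numerical data, the delay is often $\Delta$ again.

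We answer this question. Our basic result is the Gap Rule (Theorem~\ref{t1}), which holds for the actual escape times along any continuous path in the complex. It yields a start rule for all segments from the first iterate on (Theorem~\ref{t2}). Apart from the ends of the line, an epistrophe can be late only when its parent faces a \emph{twin}, that is, a segment with the same escape time. In that case we find the delay to within a constant that depends only on the map.

We then make the word ``often'' quantitative (Theorem~\ref{t3}). If the number of epistrophes grows like $\Lambda^N$, then the fraction that start on time is asymptotically at least
\begin{equation}
\Phi(\Lambda)=\frac{\Lambda+1}{(\Lambda-1)(\Lambda^\Delta-1)} .
\label{Phi}
\end{equation}
This equals $1$ at the growth rate of the minimal set. For a smooth map and almost every straight line, $\ln\Lambda$ is at most the topological entropy. Finally, Theorem~\ref{t4} restricts the strophes themselves. It shows that beyond a fixed position in every epistrophe, the gaps contain no segment earlier than the start rule predicts.

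The use of lobes as barriers to one another goes back to Easton \cite{Easton} and Rom-Kedar \cite{RomKedar}, who classified tangles by an index equivalent to $D$. Jung and coworkers \cite{Jung} described scattering functions by branching trees. After Ref.~\cite{II}, Mitchell and Delos \cite{MD} extended the homotopy method to arbitrarily long finite pieces of the tangle, so that an observed strophe can be absorbed into a larger minimal set. Collins \cite{Collins} developed a general theory of such finite pieces, with optimal entropy bounds. These methods find the structure forced by the data put into them, and further segments typically appear at later iterates \cite{MS}. To our knowledge, none of them gives a start rule for those further segments. The rules below use only the integer $D$ and cover every segment.

Section~\ref{sData} motivates the Gap Rule with published data. Section~\ref{sRules} states the four theorems, Sect.~\ref{sExamples} gives examples, and Sect.~\ref{sConclusions} concludes. The proofs are in Appendices~\ref{sP1}--\ref{sP4}, and Table~\ref{table1} lists the notation.

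\section{Escape Data for an Example System}
\label{sData}

The example map of Ref.~\cite{II} has $\Delta=6$. On the second line considered there, the segments up to iterate $11$ have the escape times
\begin{equation}
1,\ 11,\ 10,\ 9,\ 8,\ 7,\ 11,\ 5,\ 11,\ 6,\ 7,\ 8,\ 9,\ 10,\ 11,
\label{word}
\end{equation}
in order along the line. Take two segments that are adjacent at some iterate, and ask when a new segment first separates them. The pair $(1,5)$ is separated at iterate $7$, and then $(1,7)$ at iterate $8$. The pairs $(7,5)$ and $(5,6)$ are separated at iterate $11$. In each case, times $a<b$ produce the time $\max\{a+\Delta,b+1\}$.

This formula involves only the two escape times. It makes no reference to the homotopy class of the line, which suggests that it should survive outside the minimal set. A strophe may separate a pair earlier than the formula says, but we shall see that the predicted segment is still present.

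\section{Rules for the Complete Escape-Time Plot}
\label{sRules}

\subsection{The Complex and Its Delay Time}

Let $\M$ be a $C^1$ diffeomorphism between open subsets of the plane. Let $\zX$ be a saddle fixed point with positive eigenvalues, the larger being $\alpha$. Let $\sigma$ and $\upsilon$ be arcs of its stable and unstable manifolds that join $\zX$ to a transverse intersection $\bP_0$ and meet nowhere else. They bound a closed disk $\Omega$, the \emph{complex}. We assume that $\M$ is defined on $\Omega$ and that both corners of $\Omega$ have interior angle less than $\pi$.

The \emph{saddle-center maps} of Refs.~\cite{I,II} satisfy these assumptions. In addition, their turnstile has just one escape lobe and one capture lobe, and escaped points never return. We use these additional properties only where we say so.

The \emph{escape time} $\tau(y)$ of $y\in\Omega$ is the least $n\ge1$ with $\M^n(y)\notin\Omega$, or $\infty$ if there is none. Order $\sigma$ from $\bP_0$ toward $\zX$, and put $\bP_j=\M^j(\bP_0)$. Let $\bQ_0$ be the last point of $\sigma$ before $\bP_1$ that lies in $\M(\Omega)$, and put $\bQ_j=\M^j(\bQ_0)$. The arcs
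\begin{equation}
\cE_j=\sigma[\bP_j,\bQ_j]\quad(j\ge0),\qquad
\cS_j=\sigma(\bQ_{j-1},\bP_j)\quad(j\ge1)
\end{equation}
occur in the order $\cE_0,\cS_1,\cE_1,\cS_2,\ldots$. The \emph{capture zone} $C_1$ is the component of $\Omega\setminus\M(\Omega)$ that contains $\cS_1$. We set
\begin{equation}
D=\min_{y\in C_1}\tau(y),\qquad \Delta=D+1\ge2 .
\end{equation}
The inclination lemma \cite{Palis} shows that $D$ is finite. For a saddle-center map it is the minimum delay time of Ref.~\cite{II}.

A \emph{line of initial conditions} is any continuous path $\cL:[0,1]\to\Omega$. It may cross itself, touch the manifolds, and end anywhere. An \emph{$n$-segment} is a component of $\{t:\tau(\cL(t))=n\}$. Words such as ``between'' and ``nearest'' refer to the parameter $t$. A line that begins partly outside the complex can be iterated until no part of it is waiting to enter, and the results then apply to its pieces in $\Omega$.

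\subsection{The Gap Rule}

\begin{theorem}
\label{t1}
(i) \emph{Gap Rule:} Suppose that two points of a line of initial conditions have finite escape times $a<b$. Then there is an $N$-segment between them for every
\begin{equation}
N\ge\max\{a+\Delta,\ b+1\}.
\label{gap}
\end{equation}
The same holds with $a=0$ if the first point lies on $\sigma$.

\noindent (ii) \emph{Optimality:} For every saddle-center map and every set $F\subset\{2,\ldots,\Delta\}$, there is a line whose escape times up to $\Delta$ are exactly $\{1\}\cup F$.
\end{theorem}

Part (ii), with $F=\{b\}$, shows that no iterate strictly between $b$ and $a+\Delta$ is forced in general, whichever saddle-center map is chosen.

The Gap Rule can be applied again to the two pairs that it creates. Thus any two segments with different escape times enclose a recursively generated pattern like that in Eq.~(\ref{word}). The term $a+\Delta$ in Eq.~(\ref{gap}) corresponds to the Start Rule of Ref.~\cite{II}, and the term $b+1$ to its Continuation Rule.

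\subsection{The Start Rule for Every Epistrophe}

From now on we assume that the line has finitely many segments at each iterate. An \emph{endpoint} of a segment is a boundary point that does not belong to it. A point that bounds two segments is counted once for each. The \emph{outer side} of an endpoint is the side away from its segment.

An \emph{$N$-gap} is a component of $\{t:\tau(\cL(t))>N\}$. Let $x$ be an endpoint of an $n$-segment. For each $N\ge n$, it lies at one end of an $N$-gap $G_N(x)$. The segment at the other end, if there is one, is the \emph{$N$-neighbor} of $x$. Any other $n$-segment is called a \emph{twin} of the segment of $x$.

Reference~\cite{II} requires a spawned segment to lie immediately beside its parent, with no earlier segment in between. Accordingly, we define the \emph{start iterate} $N(x)$ to be the least $N\ge n+\Delta$ for which $G_{N-1}(x)$ contains an $N$-segment, or $\infty$ if there is none. The epistrophe at $x$ is \emph{punctual} if $N(x)=n+\Delta$, which is what the Start Rule asserts, and \emph{late} otherwise. Punctuality does not exclude additional segments before iterate $n+\Delta$. We return to those in Sect.~\ref{sInherit}.

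\begin{theorem}
\label{t2}
Let $x$ be an endpoint of any $n$-segment, $n\ge1$.

\noindent (i) Suppose that some segment on the outer side of $x$ has an escape time $b\ne n$ with $b\le n+\Delta$. Then for every $N\ge n+\Delta$ there is a nearest $N$-segment $\epsilon_N$ on that side, and $\epsilon_{N+1}$ lies between $x$ and $\epsilon_N$. Every segment between $x$ and $\epsilon_N$ that escapes by iterate $N$ is a twin.

\noindent (ii) Let $m(x)$ be the least escape time in $G_n(x)$. Then $N(x)=\max\{n+\Delta,m(x)\}$, and $G_{N-1}(x)$ contains an $N$-segment for every $N\ge N(x)$. The epistrophe is punctual whenever the $n$-neighbor of $x$ exists and is not a twin, and also whenever $G_n(x)$ reaches $\sigma$. If the $n$-neighbor is a twin, the two facing epistrophes start at the same iterate.

\noindent (iii) Suppose that $\M$ is $C^2$. Let $d$ be the greatest distance from $\sigma$ of a point of $\M^n\cL(G_n(x))$. If $d>0$, then
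\begin{equation}
\bigl|N(x)-n-\max\{\Delta,\log_\alpha(1/d)\}\bigr|\le K,
\end{equation}
where $K$ depends only on $\M$ and $\Omega$.
\end{theorem}

Reference~\cite{I} defines an epistrophe through the nearest segments $\epsilon_N$, without requiring immediate adjacency. With that definition, part (i) gives a start rule in which twins cause no exception at all. With the stricter definition, part (iii) shows that exceptions do occur: a line that leaves an escape zone and re-enters it after a shallow excursion has an arbitrarily long delay.

\subsection{The Proportion of Punctual Epistrophes}

We count epistrophes by the iterate at which they start. Let $T(N)$ be the number of endpoints $x$ with $N(x)\le N$, and let $T_p(N)$ be the number of these that are punctual. Put $\Lambda=\limsup_N T(N)^{1/N}$, and recall the decreasing function $\Phi$ of Eq.~(\ref{Phi}).

\begin{theorem}
\label{t3}
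(i) Suppose that the line has two different finite escape times and that $\Lambda<\infty$. Then $\Lambda>1$ and
\begin{equation}
\limsup_{N\to\infty}\frac{T_p(N)}{T(N)}\ge\Phi(\Lambda).
\label{freq}
\end{equation}
More precisely, for each $\Lambda'>\Lambda$, the ratio is at least $\Phi(\Lambda')-o(1)$ on a set of iterates of lower density at least $1-\ln\Lambda/\ln\Lambda'$. If $T(N+1)/T(N)$ converges, then Eq.~(\ref{freq}) holds with $\liminf$ in place of $\limsup$.

\noindent (ii) Suppose that $\M$ is $C^\infty$. Let $h$ be its topological entropy on the set of points whose whole orbit lies in $\Omega$, and let $(q,p)$ be Cartesian coordinates. For almost every $c$, every subsegment of the straight line $q=c$ that lies in $\Omega$ has finitely many escape segments at each iterate and has $\Lambda\le e^h$.

\noindent (iii) For $D=1$ and every $\Lambda>2$, there are a map and a line for which $T_p(N)/T(N)\to\Phi(\Lambda)$.
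\end{theorem}

We have $\Phi(\Lambda)=1$ exactly when $\Lambda^\Delta=\Lambda^{\Delta-1}+2$. This is the known growth rate of the minimal structure with delay $D$ \cite{RomKedar,Collins}. Late epistrophes therefore require excess entropy. If $e^h$ is close to this minimal rate, then on almost every straight line the bound (\ref{freq}) is close to $1$.

\subsection{The Inheritance Rule}
\label{sInherit}

So far we have guaranteed that segments are present. We now give conditions under which they are absent.

A \emph{channel} is a component of one of the sets $\{y\in\Omega:\tau(y)=m\}$ with $m$ finite. For a saddle-center map, the channels are the pieces of the escape zones inside the complex.

Let $x$ be an endpoint of an $n$-segment, and let $n+k\ge N(x)$. The $(n+k)$-neighbor of $x$ is then the member $\epsilon_{n+k}$ of its epistrophe. Let $B_k(x)$ be the $(n+k+1)$-gap that abuts $\epsilon_{n+k}$ on the side facing $x$. Unless a twin of $\epsilon_{n+k+1}$ intervenes, this is the whole interval between $\epsilon_{n+k}$ and $\epsilon_{n+k+1}$. To compare gaps formed at different iterates, we use the paths $\beta_k(x)=\M^{n+k+1}\cL(B_k(x))$.

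\begin{theorem}
\label{t4}
(i) \emph{Inheritance Rule:} Let $x$ and $x'$ be endpoints on the same line or on different lines. Suppose that $\beta_k(x)$ and $\beta_{k'}(x')$ are defined and that $k>k'$. Then every channel met by $\beta_k(x)$ is met by $\beta_{k'}(x')$.

\noindent (ii) Let $\M$ be a saddle-center map for which $C_1$ and $\{\tau<D\}$ have disjoint closures. There is a $k_0$, depending only on the map, such that for every line, every $x$, and every $k\ge k_0$ for which $B_k(x)$ is defined, the least escape time in $B_k(x)$ is exactly $n+k+\Delta$.
\end{theorem}

By part (i), if a segment appears $m$ iterates after the formation of a gap $B_k$, then one appears after $m$ iterates in every gap of lower index, in every epistrophe of the map. Thus an early strophe can disappear as one moves along an epistrophe, but it cannot reappear. This ordering is similar in spirit to the monotonicity of pruning fronts \cite{Prune}. The sets in part (ii) are always disjoint, so its hypothesis only excludes a tangency.

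\section{Examples}
\label{sExamples}

\subsection{The Map with Delay Time Five}

Reference~\cite{II} reports a first strophe at iterate $15$ on one line and at iterate $16$ on another. By Theorem~\ref{t2}, epistrophes start beside these strophes at iterates $21$ and $22$, respectively, on each side where the neighboring segment escapes earlier than the strophe. No further information about the tangle is needed.

For $\Delta=6$ the minimal growth rate is about $1.388$. To indicate the size of the bound (\ref{freq}), we note that $\Phi(1.40)>0.91$ and $\Phi(1.45)>0.65$. We have not determined the actual growth rate of this map.

\subsection{The Horseshoe}
\label{sHorseshoe}

This example proves Theorem~\ref{t3}(iii). Take a smooth Smale horseshoe that acts on the unit square by $(q,p)\mapsto(3q,p/3)$ for $q\le1/3$ and by $(q,p)\mapsto(3-3q,1-p/3)$ for $q\ge2/3$. The middle strip is folded to the right of the square. With $\zX=(0,0)$ and $\bP_0=(1,0)$, the complex is the square together with a cap $C_1$ above it, and $D=1$. A point of the square escapes at iterate $n$ exactly when $q$ lies in an interval removed at stage $n$ of the middle-thirds construction.

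Fix $\Lambda>2$. Let $\cL(t)=(q(t),t)$, where $q$ increases from $1/2$ to $5/6$ apart from the following detours. For each $n\ge3$, choose one $n$-segment and insert $\lfloor\Lambda^n\rfloor$ detours in it. In each detour, $q$ leaves the stage-$n$ interval on the right, runs to the middle of the nearest stage-$(n+3)$ interval, and returns. The sizes of the detours tend to zero, so $\cL$ is continuous. It does not cross itself.

Each detour creates a gap between twins, with two late epistrophes that start at iterate $n+3$. For each $k\ge0$ this gap contains $2^k$ segments at iterate $n+3+k$. They spawn $2^{k+1}$ punctual epistrophes at iterate $n+5+k$. The rest of the line contributes $O(2^N)$ to $T(N)$.

Let $W(N)\sim\mathrm{const}\cdot\Lambda^N$ be the number of detours with $n\le N-3$. Then $T(N)-T_p(N)=2W(N)$, while
\begin{equation}
T_p(N)=\sum_{k\ge0}2^{k+1}W(N-2-k)+O(2^N)\sim\frac{2W(N)}{\Lambda(\Lambda-2)} .
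\end{equation}
Hence $T$ has growth rate $\Lambda$, and $T_p/T\to(\Lambda-1)^{-2}$. This is $\Phi(\Lambda)$ for $\Delta=2$.

\section{Conclusions}
\label{sConclusions}

The delay $\Delta$ governs the complete escape-time plot, from the first iterate on. Every segment, whether or not it is a strophe, spawns an epistrophe after $\Delta$ iterates on each side where it faces an earlier segment. Between twins the start can be postponed, by an amount fixed up to a constant by the depth of the gap. The proportion of postponed starts is limited by the entropy.

These rules do not say where a strophe first appears, which requires more information about the tangle \cite{MD,Collins}. We have also not shown that $T_p/T$ converges, or that the bound (\ref{freq}) is attained when $D>1$.

\appendix

\section{Proof of Theorem~\ref{t1}}
\label{sP1}

We use the following consequence of the Jordan curve theorem, which we call the \emph{crossing property}. Two paths in a closed disk must meet if their ends are four distinct points that alternate around its boundary. The words ``open'' and ``closure'' are meant relative to $\Omega$ when applied to its subsets.

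\begin{lemma}
\label{l1}
Each set $\{\tau=m\}$, $m<\infty$, is open. Every other point $y$ of its closure has $\tau(y)=\infty$ and $\M^m(y)\in\cE_0$. These closures are disjoint from one another and from $\sigma$.
\end{lemma}

\noindent\textit{Proof:} The boundaries of $\Omega$ and $\M(\Omega)$ share the arc $\upsilon\cup\sigma[\bP_1,\zX]$. The two disks lie on the same side of this arc near $\zX$, because the eigenvalues are positive, and hence along its whole length. They therefore coincide near each of its points other than $\bP_0$ and $\bP_1$.

Near $\bP_1$, the disk $\M(\Omega)$ is a sector of angle less than $\pi$ with one side on $\sigma$. There it is contained in $\Omega$ and misses the points of $\sigma$ just before $\bP_1$. Thus $\bQ_0$ is well defined, $\cS_1$ is nonempty, and any point of $\Omega$ that is a limit of points of $\M(\Omega)\setminus\Omega$ lies in $\cE_0$.

Let $y$ be a limit of points with $\tau=m$. Its first $m-1$ iterates lie in $\Omega$. Either $\M^m(y)\notin\Omega$, so that $\tau(y)=m$, or $\M^m(y)\in\cE_0$, so that $\tau(y)=\infty$. Disjointness follows because the arcs $\cE_j$ are disjoint and $\M^m(\sigma)$ misses $\cE_0$. Finally, $\{\tau=m\}$ is the open set $\{\tau\le m\}$ with the earlier closures removed. $\square$

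\begin{lemma}
\label{l2}
Every point with $\tau=m<\infty$ can be joined to $\upsilon$ by a path in $\{\tau=m\}$.
\end{lemma}

\noindent\textit{Proof:} Let $\tau(y)=m$. If $m=1$, join $\M(y)$ to a distant point by a path outside $\Omega$. If $m>1$, use induction to join $\M(y)$ to $\upsilon\subset\M(\upsilon)$ by a path in $\{\tau=m-1\}$. In both cases the path reaches the boundary $\M(\sigma)\cup\M(\upsilon)$ of $\M(\Omega)$, and it avoids $\M(\sigma)\subset\sigma$. Stop it at its first point on this boundary and apply $\M^{-1}$. $\square$

\begin{lemma}
\label{l3}
Let $\Gamma$ be a path in $\Omega$ with both ends on $\sigma$. Let $\cF$ be a path in $\Omega$ that is disjoint from $\Gamma$ and contains a point of $\sigma$ strictly between those ends. Then every channel met by $\cF$ is met by $\Gamma$.
\end{lemma}

\noindent\textit{Proof:} Start at the given point of $\sigma$, follow $\cF$ to the channel, and continue inside the channel to $\upsilon$, using Lemma~\ref{l2}. The final point escapes, so it is not on $\sigma$. By the crossing property this path meets $\Gamma$, and it can do so only in the channel. $\square$

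\medskip
Let $\Omega_j$ be the set of points of $\Omega$ whose first $j$ backward iterates also lie in $\Omega$. Thus $\Omega=\Omega_0\supset\Omega_1\supset\cdots$, and $C_1\subset\Omega_0\setminus\Omega_1$. A point of $\Omega_{j-1}\setminus\Omega_j$ with $\tau>1$ maps into $\Omega_j\setminus\Omega_{j+1}$. The next lemma is a version of the familiar persistence of lobe intersections \cite{Easton,RomKedar}.

\begin{lemma}
\label{l4}
For each $j\ge D$ there is a path $\cF_j$ in $\Omega_{j-1}\setminus\Omega_j$ that begins on $\cS_j$ and meets $\{\tau=1\}$. For $j>D$ it can be chosen to end on $\cE_0$.
\end{lemma}

\noindent\textit{Proof:} Join $\cS_1$ to a point with $\tau=D$ by a path in $C_1$. Since $\tau\ge D$ along this path, its image under $\M^{D-1}$ serves as $\cF_D$.

Given $\cF_j$, stop it at its first point in the closure of $\{\tau=1\}$, and let $\cF_{j+1}$ be the image of this piece under $\M$. By Lemma~\ref{l1}, it is a path in $\Omega_j\setminus\Omega_{j+1}$ from $\cS_{j+1}$ to $\cE_0$. It lies in $\Omega_D$, so it is disjoint from $\cF_D$. The arc $\cS_D$ lies strictly between its ends. Since $\cF_D$ meets $\{\tau=1\}$, so does $\cF_{j+1}$, by Lemma~\ref{l3}. $\square$

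\medskip
\noindent\textit{Part (i).} Restrict the line to the interval between the two given points, and let $N$ satisfy Eq.~(\ref{gap}). For $1\le m<N$, let $X_m$ be the closure of the set of parameters with escape time $m$. Let $X_0=\cL^{-1}(\sigma)$. By Lemma~\ref{l1} these compact sets are disjoint, and $X_a$ and $X_b$ are nonempty.

Choose $s\in X_a$ and $t\in\bigcup_{m\ne a}X_m$ with $|s-t|$ minimal, and say $t\in X_c$. No parameter strictly between $s$ and $t$ lies in any $X_m$, so $\tau\ge N$ there. Since $\{\tau\ge N\}$ is closed, the same holds at $s$ and $t$. The image $\Gamma$ of this closed interval under $\M^{N-1}\cL$ is therefore a path in $\Omega_{N-1}$.

Put
\begin{equation}
i=N-1-\max\{a,c\},\qquad j=N-1-\min\{a,c\}.
\end{equation}
Then $0\le i<j$ and $D\le j\le N-1$. By Lemma~\ref{l1}, one end of $\Gamma$ lies on $\cE_i$ and the other on $\sigma[\bP_j,\zX]$. Thus $\cS_j$ lies strictly between them. Since $\Gamma\subset\Omega_j$, it is disjoint from $\cF_j$. By Lemmas~\ref{l3} and~\ref{l4}, $\Gamma$ meets $\{\tau=1\}$. The corresponding point of the line escapes at iterate $N$.

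\medskip
\noindent\textit{Part (ii).} For a saddle-center map, the points $\bP_j$ and $\bQ_j$ and the arcs $\cE_j$ are defined for negative $j$ as well. For $j\ge1$, the open arc $\mathcal{U}_{-j}=\upsilon(\bP_{-j},\bQ_{-j})$ has $\tau=j$. The arc $\upsilon[\bQ_{-j-1},\bP_{-j}]$ stays in $\Omega$ for $j+1$ iterates and lands in the closure of $C_1$. It therefore has $\tau\ge j+1+D>\Delta$.

Let $E_{-j}$ be the escape zone bounded by $\mathcal{U}_{-j}$ and $\cE_{-j}$. For $1\le j\le D$ it lies in $\Omega$, since otherwise one of its points would be captured and then escape after fewer than $D$ iterates. So for these $j$ the arc $\cE_{-j}$ lies in $\Omega$, and its points never escape.

Begin at a point of $\mathcal{U}_{-\Delta}$ if $\Delta\in F$, and at $\bQ_{-\Delta}$ otherwise. Follow $\upsilon$ to a point of $\mathcal{U}_{-1}$, but take $\cE_{-j}$ in place of $\mathcal{U}_{-j}$ whenever $2\le j\le D$ and $j\notin F$. This path has the required escape times. $\mathcal{QED}$

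\section{Proof of Theorem~\ref{t2}}
\label{sP2}

\noindent\textit{Part (i).} Let $N\ge n+\Delta$. For any $b\ne n$ with $b<N$, we have
\begin{equation}
N\ge\max\{\min(n,b)+\Delta,\ \max(n,b)+1\}.
\end{equation}
By Theorem~\ref{t1}, there is then an $N$-segment between $x$ and any $b$-segment on its outer side. This gives the existence of $\epsilon_N$; in the remaining case $b=N$, the given segment is itself an $N$-segment. It also shows that no such $b$-segment lies between $x$ and $\epsilon_N$. Applied with $(N+1,N)$ in place of $(N,b)$, it places $\epsilon_{N+1}$ between $x$ and $\epsilon_N$.

\medskip
\noindent\textit{Part (ii).} Let $N\ge n+\Delta$. If $N<m(x)$, then $G_{N-1}(x)=G_n(x)$ contains no $N$-segment. If $N=m(x)$, it contains one. If $N>m(x)$, the $(N-1)$-neighbor of $x$ lies in $G_n(x)$ and has an escape time strictly between $n$ and $N$. The argument for part (i) then gives an $N$-segment in $G_{N-1}(x)$. This proves the first two assertions.

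Suppose that the $n$-neighbor has escape time $c<n$, or that $G_n(x)$ reaches $\sigma$, in which case put $c=0$. Theorem~\ref{t1} gives $m(x)\le\max\{c+\Delta,n+1\}<n+\Delta$, so the epistrophe is punctual. Facing endpoints of twins share both $n$ and $G_n$, and hence have the same start iterate.

\medskip
\noindent\textit{Part (iii).} The path $\Gamma=\M^n\cL(G_n(x))$ lies in $\Omega$ and begins on $\sigma$. Its least escape time is $m=m(x)-n$. By part (ii) it suffices to show that $m=\log_\alpha(1/d)+O(1)$, uniformly over all such paths.

By Hartman's theorem \cite{Hartman}, a $C^2$ planar diffeomorphism is $C^1$ conjugate to its linear part near a saddle. Choose coordinates $(\xi,\eta)$ in which $\Omega$ is locally the quadrant $\xi,\eta\ge0$ and $\M(\xi,\eta)=(\alpha\xi,\mu\eta)$ on a small square $R=[0,r]^2$, with $0<\mu<1$. Choose $k_1$ with $\M^{k_1}(\sigma)\subset\{0\}\times[0,r/2]$.

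By Lemma~\ref{l1}, there is a $\rho>0$ such that $V=\{y\in\Omega:\mathrm{dist}(y,\sigma)\le\rho\}$ has $\tau>k_1$ and $\M^{k_1}(V)\subset R$. Put $f=\xi\circ\M^{k_1}$ on $V$. Since $\M^{k_1}$ is a diffeomorphism and the corners of $\Omega$ have angles less than $\pi$, the ratio $f(y)/\mathrm{dist}(y,\sigma)$ lies between two positive constants on $V\setminus\sigma$.

A point with $f\le r\alpha^{-j}$ has $\tau>k_1+j$. This gives $m\ge\log_\alpha(1/d)-O(1)$ when $d\le\rho$, and that bound is trivial when $d>\rho$.

For the reverse bound, note that points of $\upsilon$ just beyond $\M^{-1}(\bP_0)$ escape, and so do their preimages. Choose such a point $(\xi_0,0)$ with $0<\xi_0<r$, and let $\tau_0$ be its escape time. Since $\{\tau=\tau_0\}$ is open, there is a $j_0$ such that, for $j\ge j_0$, every $y\in V$ with $f(y)=\xi_0\alpha^{-j}$ has $\tau(y)=k_1+j+\tau_0$. On the initial part of $\Gamma$ in $V$, the function $f$ takes all values from $0$ to a fixed positive multiple of $\min\{d,\rho\}$. Since $d$ is at most the diameter of $\Omega$, we obtain $m\le\log_\alpha(1/d)+O(1)$. $\mathcal{QED}$

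\section{Proof of Theorem~\ref{t3}}
\label{sP3}

\noindent\textit{Part (i).} Write $T(N)-T(N-1)=u_N+v_N$. Here $u_N$ counts the endpoints of $(N-\Delta)$-segments whose $(N-\Delta)$-neighbor exists and is not a twin. By Theorem~\ref{t2}(ii) these are punctual and start at iterate $N$. The number $v_N$ counts all other endpoints that start at iterate $N$. All three quantities vanish for $N\le\Delta$.

Let $g_N$ be the number of $(N-1)$-gaps that contain an $N$-segment. Each side of such a gap, unless it is an end of the line, is faced by an endpoint of an $N$-segment whose $N$-neighbor escapes earlier. Hence
\begin{equation}
u_{N+\Delta}\ge2g_N-2 .
\label{c1}
\end{equation}

Each of the $T(N)$ endpoints with $N(x)\le N$ bounds one of these gaps, by Theorem~\ref{t2}(ii). Suppose that two of them bound the same gap. Their segments both escape by iterate $N-\Delta$. If the two escape times differed, Theorem~\ref{t1} would place a segment in the gap by iterate $N-1$, which is impossible. So the segments are twins, their gap first acquires a segment at iterate $N$, and both endpoints are counted in $v_N$. Hence
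\begin{equation}
g_N\ge T(N)-v_N/2 .
\label{c2}
\end{equation}
Equations (\ref{c1}) and (\ref{c2}) give, for all $N\ge1$,
\begin{equation}
u_{N+\Delta}\ge u_N+T(N)+T(N-1)-2 .
\label{c3}
\end{equation}

By Theorem~\ref{t1} there are segments at all large iterates. Thus $u_N\ge1$ for large $N$, and $T(N)\to\infty$. Equation (\ref{c3}) then gives $T(N+\Delta)\ge3T(N-1)-2$. So $T$ grows at least exponentially, $\Lambda>1$, and $N^2/T(N)\to0$.

Iterating Eq.~(\ref{c3}) and using $\Delta\ge2$, we find
\begin{equation}
u_N\ge\sum_{i\ge1}\bigl[T(N-i\Delta)+T(N-i\Delta-1)\bigr]-N .
\end{equation}
Since $T_p(N)\ge u_1+\cdots+u_N$, it follows that
\begin{equation}
T_p(N)\ge\sum_{j\ge1}\kappa_jT(N-j)-N^2,
\qquad
\sum_{j\ge1}\kappa_j\zeta^j=\frac{(1+\zeta)\zeta^\Delta}{(1-\zeta)(1-\zeta^\Delta)}=\Phi(1/\zeta).
\label{c4}
\end{equation}
The coefficients $\kappa_j$ are nonnegative. If $T(N+1)/T(N)$ converges, its limit is $\Lambda$, and Fatou's lemma applied to Eq.~(\ref{c4}) gives $\liminf T_p/T\ge\Phi(\Lambda)$.

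In general we use the argument of Pliss's lemma \cite{Pliss}. Fix $\Lambda'>\Lambda$ and $N_1$ with $T(N_1)>0$. Put $w_N=\ln T(N)-N\ln\Lambda'$, and call $N$ a \emph{record} if $w_N\le w_{N'}$ for all $N_1\le N'\le N$. The running minimum of $w$ falls only at records. It falls by at most $\ln\Lambda'$ each time, because $T$ is nondecreasing. Since $w_N\le-N(\ln\Lambda'-\ln\Lambda)+o(N)$, the records have lower density at least $1-\ln\Lambda/\ln\Lambda'$.

At a record, $T(N-j)\ge(\Lambda')^{-j}T(N)$ for all $j\le N-N_1$. Equation (\ref{c4}) then gives $T_p(N)/T(N)\ge\Phi(\Lambda')-o(1)$. Letting $\Lambda'$ decrease to $\Lambda$ proves Eq.~(\ref{freq}).

\medskip
\noindent\textit{Part (ii).} By Lemma~\ref{l1}, the endpoints of $n$-segments lie on $Z_n=\M^{-n}(\cE_0\cap\Omega_n)$. We bound the length of $Z_n$ by the standard volume-growth argument.

Let $g$ be a $C^\infty$ map of a closed surface that agrees with $\M^{-1}$ near the compact set $\Omega_1$. An $(n,\varepsilon)$-ball is the set of points whose iterates $0,\ldots,n$ under $g$ stay within $\varepsilon$ of a given orbit. Yomdin's theorem \cite{Yomdin} states that for a $C^\infty$ arc $\gamma$ and any $\delta>0$, there are $\varepsilon>0$ and $K'$ such that $g^n(\gamma\cap B)$ has length at most $K'e^{\delta n}$, for every $n$ and every $(n,\varepsilon)$-ball $B$.

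For large $n$, the set $\Omega_n$ is covered by at most $e^{(h+\delta)n}$ such balls. Otherwise, the usual proof of the variational principle \cite{Walters}, applied to maximal separated subsets of $\Omega_n$, would produce an invariant measure supported in $\Omega$ with entropy greater than $h$. Taking $\gamma=\cE_0$, we conclude that $Z_n$ has length at most $e^{(h+o(1))n}$.

Let $z_n(c)$ be the number of points of $Z_n$ on the line $q=c$. The integral of $z_n$ over $c$ is at most the length of $Z_n$. By Markov's inequality and the Borel--Cantelli lemma, almost every $c$ has $z_n(c)<\infty$ for all $n$ and $z_n(c)\le e^{(h+o(1))n}$. There are at most $z_n(c)+1$ segments at iterate $n$, each with at most two endpoints. Hence $\Lambda\le e^h$.

Part (iii) was proved in Sect.~\ref{sHorseshoe}. $\mathcal{QED}$

\section{Proof of Theorem~\ref{t4}}
\label{sP4}

\noindent\textit{Part (i).} Let $n,n'\ge1$ be the escape times of the segments of $x$ and $x'$. The path $\Gamma=\M^{n+k}\cL(G_{n+k}(x))$ lies in $\Omega_{n+k}$ and runs from $\cE_k$ to a point $y\in\cE_0$. The corresponding path $\Gamma'$ for $x'$ lies in $\Omega_{n'+k'}$ and runs from $\cE_{k'}$ to a point $y'\in\cE_0$.

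Both paths lie in $\Omega_{k'+1}$, so both are disjoint from $\cF_{k'+1}$. By Lemma~\ref{l4}, that path runs from $\cS_{k'+1}$ to a point $w\in\cE_0$. The arc $\cE_{k'}$ lies between its ends, and $\cE_k$ lies beyond them. The crossing property shows that $y<w<y'$ in the order of $\sigma$. It also shows that $\Gamma$ and $\Gamma'$ are disjoint, since otherwise their union would join $\cE_{k'}$ to $\cE_k$ without meeting $\cF_{k'+1}$.

The paths $\beta_k(x)\subset\M(\Gamma)$ and $\beta_{k'}(x')\subset\M(\Gamma')$ are therefore disjoint. They run from $\cE_0$ to the points $\M(y)$ and $\M(y')$ of $\cE_1$, respectively. Since $\M(y)<\M(y')$, the first path contains a point of $\sigma$ strictly between the ends of the second. Lemma~\ref{l3} gives the result.

\medskip
\noindent\textit{Part (ii).} By Theorem~\ref{t1}, $B_k(x)$ contains a segment at iterate $n+k+\Delta$. It remains to show that $\beta_k(x)$ misses $\{\tau<D\}$ when $k\ge k_0$.

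Fix a short straight reference line, transverse to the stable manifold, that crosses $\cE_{-1}$ at an endpoint $x'$ of a $1$-segment. The inclination lemma \cite{Palis} says that the forward images of an arc transverse to the stable manifold contain arcs that converge in $C^1$ to any given compact arc of the unstable manifold. Apply it to the unstable arc from $\zX$ to just beyond $\bP_1$. Apart from $\zX$, this arc meets $\sigma$ only at $\bP_0$, $\bQ_0$, and $\bP_1$, and it crosses transversely there. Hence, as $k'\to\infty$, the path $\Gamma'$ converges to $\upsilon$, and $\beta_{k'}(x')$ converges to the unstable arc from $\bQ_0$ to $\bP_1$.

This limit lies in the closure of $C_1$, which is a positive distance from $\{\tau<D\}$. So some $\beta_{k'}(x')$ misses $\{\tau<D\}$. By part (i), so does every $\beta_k(x)$ with $k\ge k_0=k'+1$, on every line. $\mathcal{QED}$

\begin{table}
\caption{\label{table1} Notation}
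\begin{ruledtabular}
\begin{tabular}{ll}
$\M$, $\zX$, $\alpha$ & map, saddle point, and larger eigenvalue\\
$\Omega$, $\sigma$, $\upsilon$ & complex and its stable and unstable boundaries\\
$\cE_j$, $\cS_j$ & alternating arcs of $\sigma$\\
$\Omega_j$ & points of $\Omega$ that have spent the last $j$ iterates in $\Omega$\\
$\tau$ & escape time\\
$D$, $\Delta$ & least escape time in the capture zone $C_1$, and $D+1$\\
$G_N(x)$ & $N$-gap at the endpoint $x$\\
$N(x)$ & start iterate of the epistrophe at $x$\\
$T(N)$, $T_p(N)$ & numbers of all and of punctual epistrophes started by iterate $N$\\
$B_k(x)$, $\beta_k(x)$ & gap of index $k$ in an epistrophe, and its image when formed
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
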